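\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{A head start lasts forever:\\ passage times in random graphs with infinite variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study first passage percolation on the configuration model with degrees that are at least 2 and have infinite asymptotic variance. No power law is assumed, and the i.i.d.\ positive edge weights are arbitrary. Our main result is that the passage time between two random vertices always has tight fluctuations. If the weights can be arbitrarily small and the mean degree has a limit, then the centered passage time converges in distribution to a sum of two independent variables, whether or not the approximating branching process explodes. We also estimate the centering. For power laws with exponent $\tau\in(2,3)$, we show that the centering proposed by Adriaans and Komj\'athy gives tightness if and only if a certain entropy is finite. For $\tau=2$, and for $\tau=3$ under a mild regularity condition, we identify the leading order of the passage time. This answers questions of Adriaans and Komj\'athy on weighted distances.
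\end{abstract}

\section{Introduction}

Generate a graph on $n$ vertices by the configuration model and give its edges independent and identically distributed (i.i.d.) passage times. Let $X_n$ be the time needed for an infection to travel between two vertices chosen independently and uniformly at random. When the degrees have infinite variance, the early spread resembles a branching process with infinite mean, and this process may explode. For power-law degrees with exponent $\tau\in(2,3)$, it is known that $X_n$ then converges in distribution to the sum of two explosion times. Without explosion, the leading order of $X_n$ is known for $\tau\in(2,3)$, but its fluctuations have been controlled only under extra conditions on the passage times. Adriaans and Komj\'athy \cite{AK} posed two problems: to decide when the fluctuations are tight and whether they converge, and to find the behavior of $X_n$ for $\tau=2$ and $\tau=3$.

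Our results parallel the mechanism that Deijfen and van der Hofstad \cite{DH} found for two competing infections: the outcome is decided among the first few vertices, because an infection that has found vertices of high degree can no longer be caught. We show that such a head start is preserved also when there is no explosion, and that infinite variance is all that this requires of the tail of the degrees.

\subsection{The configuration model}

Vertex $i\in\{1,\ldots,n\}$ has $d_i$ half-edges, where $d_i$ may depend on $n$ and $L_n=\sum_i d_i$ is even. The half-edges are paired uniformly at random. Write $D_n$ for the degree of a uniformly chosen vertex. Our standing assumptions are:
\begin{itemize}
\item[(A1)] $d_i\geq 2$ for all $i$;
\item[(A2)] $D_n$ converges in distribution to a finite random variable $D$ with $\E[D^2]=\infty$.
\end{itemize}
They hold almost surely when the degrees are i.i.d.\ copies of a variable $D\geq2$ with $\E[D^2]=\infty$, one half-edge being added if the sum is odd. The mean of $D$ may be infinite. The forward degree $B_n$ and the function $h=h_n$ are defined by
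$$
\PP(B_n=k)=\frac{(k+1)\PP(D_n=k+1)}{\E[D_n]},\qquad h(s)=1-\E[(1-s)^{B_n}].
$$
The passage times of the edges are i.i.d.\ copies of a variable $W\in(0,\infty)$ with distribution function $G$. We put $G^{-1}(y)=\inf\{x\colon G(x)\geq y\}$ and $a=\inf\{x\colon G(x)>0\}$.

An event occurs with high probability (whp) if its probability tends to 1. Since $X_n$ can be infinite, tightness is meant asymptotically: $Y_n$ is tight, written $Y_n=O_\PP(1)$, if $\lim_{x\to\infty}\limsup_n\PP(|Y_n|>x)=0$.

\subsection{Main results}

\begin{theorem}[Tight fluctuations and limit law]\label{th:main}
There are constants $c_n$, determined by the degree sequence and $G$, such that the following hold.
\begin{itemize}
\item[\rm(a)] The sequence $X_n-2c_n$ is tight.
\item[\rm(b)] If $a=0$ and $\E[D_n]$ has a limit in $[2,\infty]$, then $X_n-2c_n$ converges in distribution to $V_1+V_2$, where $V_1$ and $V_2$ are i.i.d.\ real random variables.
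\end{itemize}
\end{theorem}

\begin{remark}[Explosion times without explosion]\label{rem:V}
Suppose in (b) that $\E[D_n]\to\E[D]<\infty$. Take the time at which the limiting branching process first has $N$ alive individuals, and subtract a suitable deterministic function of $N$. The difference converges in probability as $N\to\infty$, and $V_i$ is distributed as the limit. For an explosive process, this is the explosion time up to a shift.
\end{remark}

The heuristic explanation is as follows. Once the infection has many alive half-edges, almost none of the half-edges that it has seen have been used. Many of them are therefore fast, and its further progress is nearly deterministic. This progress may take an unbounded time, but it does not alter the lead or delay acquired at the start. Two such infections meet when each has about $\sqrt{L_n}$ alive half-edges.

To describe $c_n$, we divide the growth into layers. Let $s_0=1/2$, and put
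$$
s_k=h^{-1}(s_{k-1}),\qquad m_k=s_{k-1}/s_k,\qquad K_n=\min\{k\colon s_k\leq L_n^{-1/2}\}.
$$
Up to a factor 2, the number $m_k$ is the mean of $B_n$ truncated at $1/s_k$. For $m\geq2$, define $\lambda(m)$ and $\theta(m)$ by
$$
m\,\E[\e^{-\lambda(m)W}]=1,\qquad \theta(m)=\frac{\log m}{\lambda(m)},
$$
and give both functions their value at 2 when $m<2$. Thus $\theta(m)$ is the time in which a branching process with mean $m$, growing at its Malthusian rate, gains a factor $m$. Set
$$
\Theta_n(b)=\sum_{k=1}^{K_n}\theta(bm_k).
$$
We write $Y_n\simeq y_n$ if $|Y_n-y_n|\leq\vep y_n+O_\PP(1)$ for every $\vep>0$. This gives $Y_n/y_n\to1$ in probability if $y_n\to\infty$, and tightness of $Y_n$ if $y_n$ is bounded. We sometimes use the following condition, which holds for instance if $a>0$ or if $G$ is regularly varying at 0 with positive index:
\begin{itemize}
\item[(R)] there is a $\delta>0$ such that $G(2x)\geq(1+\delta)G(x)$ for all small $x$.
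\end{itemize}

\begin{theorem}[The size of the centering]\label{th:size}
For every $\vep\in(0,1)$,
$$
(1-\vep)\Theta_n(1+\vep)-O(1)\leq c_n\leq(1+\vep)\Theta_n(1-\vep)+O(1).
$$
If {\rm(R)} holds, then $X_n\simeq2\Theta_n(1)$.
\end{theorem}

We next turn to power laws. For $\tau\in(2,3)$ we use the following condition, which is implied by the assumptions in \cite{AK}:
\begin{itemize}
\item[(P)] $\E[D_n]\to\E[D]<\infty$, and there are $\gamma\in(0,1)$ and $\eta,C>0$ such that, for large $n$ and $1\leq x\leq n^\eta$,
$$
|\log\PP(B_n>x)+(\tau-2)\log x|\leq C(1+\log x)^\gamma.
$$
\end{itemize}
With $\beta=1/(\tau-2)$ and $k_n=\lfloor\log\log n/\log\beta\rfloor$, let
$$
w_k=G^{-1}\big(\e^{-\beta^k}\big),\qquad \Delta_k=w_{k-1}-w_k,\qquad Q_n=\sum_{k=1}^{k_n}w_k.
$$
It is shown in \cite{AK} that $X_n/(2Q_n)\to1$ in probability when $Q_n\to\infty$. The first problem posed there concerns $X_n-2Q_n$.

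\begin{theorem}[An entropy criterion]\label{th:entropy}
Assume {\rm(P)}. Then $X_n-2Q_n$ is tight if and only if
\begin{equation}\label{eq:entropy}
\sum_{k\colon\Delta_k>0}\Delta_k\log(1/\Delta_k)<\infty.
\end{equation}
If \eqref{eq:entropy} fails, then $X_n-2Q_n\to\infty$ in probability. If \eqref{eq:entropy} holds and $a=0$, then $X_n-2Q_n$ converges in distribution.
\end{theorem}

For example, if $G(x)=\exp(-\exp(\exp(x^{-\zeta})))$ near 0, then $Q_n\to\infty$ for all $\zeta>0$, while \eqref{eq:entropy} holds precisely for $\zeta<1$. The second problem in \cite{AK} concerns the boundary exponents.

\begin{theorem}[The boundary exponents]\label{th:boundary}
Let the degrees be i.i.d.\ copies of $D\geq2$, where $\E[D^2]=\infty$ and $\PP(D>x)=x^{-(\tau-1)}\cL(x)$ with $\cL$ slowly varying.
\begin{itemize}
\item[\rm(a)] Let $\tau=3$, and put
$$
\nu(x)=\frac{\E[D(D-1);D\leq x]}{\E[D]},\qquad I_n(b)=\int_1^{\sqrt n}\frac{dx}{x\,\lambda(b\nu(x))}.
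$$
For every $\vep\in(0,1)$,
$$
2(1-\vep)I_n(1+\vep)-O_\PP(1)\leq X_n\leq2(1+\vep)I_n(1-\vep)+O_\PP(1).
$$
Moreover, $X_n\simeq2I_n(1)$ if {\rm(R)} holds, or if $y\mapsto\nu(\e^y)$ is regularly varying with positive index.
\item[\rm(b)] Let $\tau=2$. Choose $\xi_n$ with $n\PP(D>\xi_n)\to1$, and put
$$
H_n(x)=\frac{\E[D;x<D\leq\xi_n]}{\E[D;D\leq\xi_n]},\qquad x_0=\sqrt n,\qquad x_{j+1}=1/H_n(x_j).
$$
Let $J_n=\min\{j\colon x_j\leq x_*\}$, where $x_*$ is a sufficiently large constant. Then, for every $G$,
$$
X_n\simeq2\sum_{j<J_n}G^{-1}(1/x_j).
$$
\end{itemize}
\end{theorem}

\begin{remark}[Examples]
For $\tau=3$ and $\cL(x)\sim c(\log x)^\zeta$ with $\zeta>-1$, part (a) gives the leading order for every $G$. Take $\zeta=0$. Exponential passage times with mean 1 then give $X_n\simeq(\E[D]/c)\log\log n$. If $G(x)\sim x^p$ at 0 with $p>1$, then $X_n$ is of order $(\log n)^{1-1/p}$, and if $a>0$, then $X_n\simeq a\log n/\log\log n$. For $\tau=2$, $\cL(x)\sim c(\log x)^{-\zeta}$ with $\zeta>1$, and $a>0$, part (b) gives $X_n\simeq2a\log^*n$, where $\log^*$ is the iterated logarithm.
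\end{remark}

\subsection{Related work and open problems}

For degrees with finite variance, Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH17} proved a limit law for all continuous passage time distributions, under a logarithmic strengthening of the second moment condition. Theorem \ref{th:main} is a counterpart for infinite variance. For $\tau\in(2,3)$, the limit $V_1+V_2$ was obtained in \cite{BHH10} for exponential passage times and in \cite{BHK17} for explosive ones. These are characterized in \cite{ADGO}, where an iteration similar to that in Theorem \ref{th:boundary}(b) appears.

The closest earlier results without explosion also concern $\tau\in(2,3)$. Tightness is proved in \cite{HHZ} for graph distances, and in \cite{BHK19} for a constant plus an explosive passage time. Jorritsma and Komj\'athy \cite{JK}, working mainly with preferential attachment graphs, obtain tightness around the sum of quantiles under an additional summability condition. Theorem \ref{th:entropy} gives the exact condition in the configuration model, and Theorem \ref{th:main} shows that no condition is needed with the right centering. At $\tau=3$, graph distances in related models with logarithmic corrections are found in \cite{DMM}. Questions on the growth of non-explosive branching processes with infinite mean are raised in \cite{Kom}.

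Our limit variables generalize the explosion times in \cite{DH}, and two of our arguments have counterparts in that paper. An infection that is denied high degrees is slowed down to the pace of a process with a truncated mean, and one that has access to them can climb through layers of increasing degree along fast edges. There these arguments are applied on the two sides of one threshold, while here both are applied at every scale. The use of layers goes back to \cite{RN}, and the excess of alive over dead individuals is exploited in \cite{BHH10}. We implement the arguments by comparison in the Bellman--Harris equation, a method used for explosion in \cite{Sev,Grey}. The numbers $s_k$ are a version of Seneta's norming constants \cite{Sen}. For the derivation of tightness from a recursion, compare \cite{BZ}.

Several questions are left open. The first problem in \cite{AK} also asks about the number of edges on the optimal path, which we do not treat. For $a>0$ we prove tightness but do not describe the subsequential limits; lattice effects occur already for $W\equiv1$, see \cite{HHZ}. Finally, for a general $G$ violating (R), we do not claim that the two bounds in Theorem \ref{th:size} match.

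\section{Preliminaries}\label{sec:prel}

This section collects what we need about the branching process. Theorems \ref{th:main}--\ref{th:boundary} are then proved in Sections \ref{sec:main}--\ref{sec:boundary}. Throughout, $n$ is large and is often left out of the notation.

\paragraph{The forward degree.} For integers $M\geq r$,
$$
\E[D_n]\big(\E[B_n\wedge M]-r\big)\geq\E[D_n(D_n-1-r);D_n\leq M].
$$
By (A2), the right side has a positive limit when $M$ is large. Hence
\begin{equation}\label{eq:infmean}
\lim_{M\to\infty}\liminf_{n\to\infty}\E[B_n\wedge M]=\infty.
\end{equation}
In particular, $\PP(B_n\geq2)\geq p_0$ for some $p_0>0$. Since $B_n\geq1$, the function $h$ is an increasing concave bijection of $[0,1]$. So $h(s)/s$ is non-increasing, and
\begin{equation}\label{eq:h}
h(s)\geq s+p_0s(1-s),\qquad \tfrac12\E[(sB_n)\wedge1]\leq h(s)\leq\E[(sB_n)\wedge1].
\end{equation}
It follows that $m_k=h(s_k)/s_k$ is non-decreasing in $k$, that $m_k\geq1+p_0/2$, and that $m_k\to\infty$ as $k,n\to\infty$.

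\paragraph{The approximating branching process.} Take a Galton--Watson tree with offspring distribution $B_n$ and with i.i.d.\ copies of $W$ on its edges. A vertex is \emph{born} at the time given by its weighted distance from the root. An edge is \emph{alive} between the births of its two endpoints. With $B(v)$ the number of children of $v$, put
$$
A(t)=1+\sum_{v\text{ born by time }t}(B(v)-1),\qquad T(N)=\inf\{t\colon A(t)\geq N\}\quad(N>1).
$$
The process $A$ is non-decreasing and right-continuous, equals 1 for $t<0$, and tends to infinity. From time 0 until a possible explosion it counts the alive edges.

We explore the tree by traversing, in each step, the alive edge that is due first, with ties broken by order of creation. The offspring numbers in order of birth are i.i.d., and so are the passage times in order of creation. At any stopping step, the subtrees below the alive edges are independent copies of the whole tree. Let $\kappa(N)$ be the first step after which at least $N$ edges are alive. This step occurs at time $T(N)$.

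\begin{lemma}[Most edges are alive]\label{le:alive}
Fix $b\geq1$ and $w$ with $G(w)>0$. As $n,N\to\infty$, we have $\kappa(N)/N\to0$ in probability, and whp
\begin{itemize}
\item[\rm(a)] at least $G(w)N/2$ of the edges alive after step $\kappa(N)$ have passage time at most $w$;
\item[\rm(b)] $T(bN)\leq T(N)+w$.
\end{itemize}
The same holds if the root has $D_n$ children.
\end{lemma}

\begin{proof}
By \eqref{eq:infmean} and Chebyshev's inequality for truncated variables, the average of $j$ independent copies of $B_n$ tends to infinity in probability as $n,j\to\infty$. This gives the first claim. Whp, at least $2G(w)N/3$ of the first $\lceil N\rceil$ edges created have passage time at most $w$. By step $\kappa(N)$ they have all been created and at most $\kappa(N)$ have been traversed, which gives (a). The lower endpoints of the edges in (a) are born by time $T(N)+w$. Their offspring numbers are fresh copies of $B_n$, so the first sentence of the proof also gives (b).
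\end{proof}

\paragraph{The Bellman--Harris equation.} For $s,r\in(0,1)$, let
$$
\varphi_s(t)=1-\E[(1-s)^{A(t)}],\qquad q(s,r)=\min\{t\geq0\colon\varphi_s(t)\geq r\}.
$$
Note that $\varphi_s(t)$ is non-decreasing in both $s$ and $t$. For $t\geq0$ we have $A(t)=\sum_iA_i(t-W_i)$, where the sum runs over the children of the root. Hence
\begin{equation}\label{eq:BH}
\varphi_s(t)=s\quad(t<0),\qquad\varphi_s(t)=h\big(\E[\varphi_s(t-W)]\big)\quad(t\geq0).
\end{equation}

\begin{lemma}[Comparison]\label{le:comp}\leavevmode
\begin{itemize}
\item[\rm(a)] For $t,w\geq0$, we have $\varphi_s(t+w)\geq h(G(w)\varphi_s(t))\geq G(w)h(\varphi_s(t))$.
\item[\rm(b)] If $u\colon\mathbb{R}\to[s,1]$ is measurable and $u(t)\geq h(\E[u(t-W)])$ for all $t\geq0$, then $\varphi_s\leq u$.
\item[\rm(c)] If $s\leq r<r'$, then $q(s,r')\geq q(s,r)+q(r,r')$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:BH} and concavity. For (b), define $\varphi^{(k)}$ like $\varphi_s$, but with the sum in $A(t)$ restricted to generations less than $k$. Then $\varphi^{(0)}\equiv s$, and $\varphi^{(k+1)}$ is obtained by inserting $\varphi^{(k)}$ in the right side of \eqref{eq:BH}. By induction $\varphi^{(k)}\leq u$, and $\varphi^{(k)}\uparrow\varphi_s$. For (c), put $t_0=q(s,r)$ and apply (b) with $u(t)=\varphi_s(t)$ for $t<t_0$ and $u(t)=\varphi_r(t-t_0)$ for $t\geq t_0$.
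\end{proof}

\paragraph{The centering.} The \emph{center} of a real random variable $Y$ is the unique $c$ with $\E[\arctan(Y-c)]=0$. It commutes with shifts, is bounded on tight families, and is continuous under convergence in distribution. Let $c_n(N)$ be the center of $T(N)$, and define
$$
\bar T(N)=T(N)-c_n(N),\qquad c_n=c_n(\sqrt{L_n}).
$$

\begin{lemma}[Tight hitting times]\label{le:tight}
The variables $\bar T(N)$, for $N\geq2$ and $n$ large, form a tight family. For each fixed $r\in(0,1)$, the difference $q(1/N,r)-c_n(N)$ is uniformly bounded.
\end{lemma}

\begin{proof}
Fix $\vep\in(0,1/2)$. By \eqref{eq:h}, we can choose $w$ so large that $G(w)h(y)\geq y+p_0\vep/4$ for $y\in[\vep,1-\vep]$. Lemma \ref{le:comp}(a) then bounds $q(s,1-\vep)-q(s,\vep)$ uniformly in $s$ and $n$. Take $s=1/N$, so that $1/4\leq(1-s)^N\leq1/2$. Then $\PP(T(N)\leq t)\leq2\varphi_s(t)$ and $\PP(T(N)>t)\leq4(1-\varphi_s(t))$. Hence $T(N)$ lies in $[q(s,\vep),q(s,1-\vep)]$ with probability at least $1-6\vep$. Thus the variables $T(N)-q(1/N,r)$ are tight, and their centers are bounded.
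\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The proof rests on two propositions. Let
$$
Y_n=\min_{1\leq i\leq D_n}\big(W_i+T_i(\sqrt{L_n})\big),
$$
where the $W_i$ and $T_i$ are copies of $W$ and $T$, and all variables are independent. Let $S_n$ be the sum of two independent copies of $Y_n$.

\begin{prop}[Meeting halfway]\label{prop:meet}
If $G(w)>0$, then, uniformly in $x$,
$$
\PP(S_n\leq x-3w)-o(1)\leq\PP(X_n\leq x)\leq\PP(S_n\leq x+3w)+o(1).
$$
\end{prop}

\begin{prop}[A head start is preserved]\label{prop:lead}
If $a=0$, then, for every $\vep>0$,
$$
\lim_{M\to\infty}\limsup_{n,N\to\infty}\PP\big(|\bar T(N)-\bar T(M)|>\vep\big)=0.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:main}]
By (A2) and Lemma \ref{le:tight}, $Y_n-c_n$ is tight. Part (a) therefore follows from Proposition \ref{prop:meet}.

In (b), $\PP(B_n=k)$ converges for every $k$. For a fixed integer $M$, the time $T(M)$ is unchanged if all offspring numbers are truncated at $M$, and $B_n\wedge M$ converges in total variation. Since $\kappa(M)$ is tight, $T(M)$ converges in distribution as $n\to\infty$, and so does $\bar T(M)$. By Proposition \ref{prop:lead}, the laws of $\bar T(\sqrt{L_n})$ then form a Cauchy sequence in the L\'evy metric. Let $V_1',V_2',\ldots$ be i.i.d.\ with the limiting law. Then $Y_n-c_n$ converges in distribution to $\min_{i\leq D}(W_i+V_i')$. Part (b) follows from Proposition \ref{prop:meet}, in which $w$ can now be arbitrarily small.
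\end{proof}

The proof of Proposition \ref{prop:lead} uses only $B_n\geq1$ and \eqref{eq:infmean}. It thus also applies to a single tree with infinite mean, and shows that $\bar T(N)$ is then Cauchy in probability. Together with \eqref{eq:root} below and Lemma \ref{le:alive}(b), this justifies Remark \ref{rem:V}.

\begin{proof}[Proof of Proposition \ref{prop:lead}]
By Lemma \ref{le:tight} and the continuity of the center, it suffices to show the following for every $\vep>0$: if $M$ is large, then for all large $n$ and $N$ there is a constant $z$ with
\begin{equation}\label{eq:lead}
\PP\big(|T(N)-T(M)-z|>\vep\big)\leq\vep.
\end{equation}
Put $w=\vep/2$, let $\delta>0$ be small, and choose $z$ such that
$$
\PP(T(N)<z)\leq\delta/M\leq\PP(T(N)\leq z).
$$

For the upper bound, choose $b\geq1$ with $\e^{-G(w)b\delta/2}\leq\delta$. By Lemma \ref{le:alive}, whp as $n,M\to\infty$, there are $G(w)bM/2$ alive edges with passage time at most $w$ after step $\kappa(bM)$, and $T(bM)\leq T(M)+w$. With conditional probability at least $1-\delta$, one of the subtrees below these edges reaches level $N$ within time $z$. Then $T(N)\leq T(M)+2w+z$.

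For the lower bound, fix $t\geq0$. On $\{T(M)>t\}$, fewer than $M$ edges are alive at time $t$. With conditional probability at least $1-\delta$, none of their subtrees reaches level $N$ in time less than $z$. Hence
$$
\PP\big(T(M)>t,\ T(MN)<t+z\big)\leq\delta,
$$
and this bound is immediate for $t<0$. By Lemma \ref{le:tight}, there is a deterministic set of $J$ points which meets $[T(M)-w,T(M))$ with probability at least $1-\vep/2$, where $J$ depends only on $\vep$. So $T(MN)\geq T(M)-w+z$ with probability at least $1-\vep/2-J\delta$. Also $T(N)\geq T(MN)-w$ whp as $n,N\to\infty$, by Lemma \ref{le:alive}(b). Taking $\delta$ small gives \eqref{eq:lead}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meet}]
Fix $b>0$ and put $N=b\sqrt{L_n}$. Write $\hat T(N)$ for the analog of $T(N)$ in a tree whose root has $D_n$ children. If $D_n<N$, then
\begin{equation}\label{eq:root}
\min_{i\leq D_n}\big(W_i+T_i(N/D_n)\big)\leq\hat T(N)\leq\min_{i\leq D_n}\big(W_i+T_i(N)\big).
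\end{equation}
Since $D_n$ is tight, Lemma \ref{le:alive}(b) shows that $|\hat T(N)-Y_n|\leq w$ whp.

\emph{The coupling.} Let $U_1,U_2$ be the two random vertices. Whp they are distinct and have degrees less than $N$, which we assume. Take two independent trees whose roots have $d_{U_1}$ and $d_{U_2}$ children. Generate every other offspring number by drawing one of the $L_n$ half-edges uniformly, with replacement, and subtracting 1 from the degree of its vertex. Explore the first tree and then the second, each until at least $N$ edges are alive. Let $\kappa_i$ be the number of steps and $\hat T_i$ the time used in tree $i$.

We copy the explorations into the graph. Alive edges are identified with half-edges, and their passage times are called \emph{clocks}. When an alive half-edge is traversed, it is paired with the half-edge drawn in that step, and the other half-edges of the vertex found receive clocks. Let $z_i$ be the vertex found in the last step of exploration $i$, and let $\cC_i$ consist of $U_i$ and the vertices found before $z_i$. The clocks at $z_1$ and $z_2$ are handed out only after both explorations have ended.

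A draw is a \emph{clash} if the half-edge is already paired, or belongs to a vertex already in $\cC_1\cup\cC_2$, or belongs to the previously found $z_1$ while $d_{z_1}\leq N+1$. At the first clash, we still make the pairing if it is possible, and otherwise choose a uniform available partner. The copying then stops. Note that a draw at $z_1$ which is not a clash ends the second exploration, with $z_2=z_1$.

Finally, all remaining half-edges receive clocks and the pairing is completed uniformly. The passage time of an edge is the clock that was handed out first among its two half-edges. Every partner is uniform among the available half-edges, and every clock is independent of the past and of the final pairing. We have therefore constructed the configuration model with i.i.d.\ passage times.

For $\delta\in(0,1/4)$, whp $\kappa_1+\kappa_2\leq\delta N$, by Lemma \ref{le:alive}. In each of the first $\delta N$ steps, at most $4N$ half-edges would cause a clash. The probability of a clash is thus at most $4\delta b^2+o(1)$. As $\delta$ is arbitrary, whp there is no clash. In that case each traversed edge has the same passage time as in its tree.

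\emph{Upper bound on $X_n$.} Every vertex in $\cC_i\cup\{z_i\}$ is within passage time $\hat T_i$ of $U_i$. If $z_1=z_2$, then $X_n\leq\hat T_1+\hat T_2$. Otherwise, by Lemma \ref{le:alive}(a), whp each of the two sets has $j=\lceil G(w)N/2\rceil$ unpaired half-edges with clocks at most $w$. Pair those of the first set one at a time. This takes at least $j/2$ pairings, and until one of them hits the second collection, each does so with probability at least $j/L_n$. A hit creates an edge with passage time at most $w$. Hence
$$
\PP(X_n>\hat T_1+\hat T_2+w)\leq\e^{-G(w)^2b^2/8}+o(1).
$$
Taking $b$ large proves the first inequality of the proposition.

\emph{Lower bound on $X_n$.} After the explorations, $\cC_1\cup\cC_2$ has fewer than $2N$ unpaired half-edges. The probability that two of them are paired with each other is at most $2b^2+o(1)$. If this does not happen, then $\cC_1$ and $\cC_2$ induce trees with no edge between them, and each edge leaving $\cC_i$ carries the clock of its half-edge in $\cC_i$. These half-edges were all alive just before the last step of exploration $i$, so any path from $U_i$ needs time at least $\hat T_i$ to leave $\cC_i$. A path from $U_1$ to $U_2$ contains two edge-disjoint segments of this kind. Hence
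$$
\PP(X_n<\hat T_1+\hat T_2)\leq2b^2+o(1).
$$
Taking $b$ small proves the second inequality.
\end{proof}

\section{Proof of Theorem \ref{th:size}}\label{sec:size}

The function $\Lambda(\lambda)=-\log\E[\e^{-\lambda W}]$ is concave with $\Lambda(0)=0$, so $\theta$ is non-increasing. Applying $\e^{-\lambda x}G(x)\leq\E[\e^{-\lambda W}]\leq G(x)+\e^{-\lambda x}$ with $\lambda=\lambda(m)$ gives, for $m\geq2$,
\begin{equation}\label{eq:theta}
G((1-\vep)\theta(m))\leq m^{-\vep},\qquad G((1+\vep)\theta(m))\geq(1-m^{-\vep})/m.
\end{equation}

Fix a small $\vep>0$, and write
$$
J=\lceil1/\vep\rceil,\qquad\ell_k=\log m_k,\qquad m_k^\pm=(1+\vep)^{\pm1}m_k,\qquad\theta_k^\pm=\theta(m_k^\pm).
$$
Choose $k_0$ such that $m_{k_0}$ exceeds a sufficiently large constant, depending on $\vep$, for all large $n$. The next two lemmas bound the time needed to cross the layers $k,k-1,\ldots,j$. In both, $k_0\leq j\leq k$ and $i=k-j+1\leq J$.

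\begin{lemma}[The truncated mean limits the speed]\label{le:slow}\leavevmode
\begin{itemize}
\item[\rm(a)] We have $q(s_k,s_{j-1})\geq\theta_k^+(i\ell_j/\ell_k-2)/(1+\vep)$.
\item[\rm(b)] If $w>0$ and $G(w)\leq1/(2m_k)$, then $q(s_k,s_{j-1})\geq(i-1)w$.
\end{itemize}
\end{lemma}

\begin{lemma}[Climbing the layers]\label{le:fast}
Suppose that $t\geq0$ and $\varphi_s(t)\geq s_k$. Then $\varphi_s(t+x)\geq s_{j-1}$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $x=\theta_j^-(2+(1+\vep)i\ell_k/\ell_j)$;
\item[\rm(b)] $x=iw+4\theta_j^-$, where $G(w)^i\geq1/m_j$.
\end{itemize}
\end{lemma}

Parts (a) are sharp when $\ell_k$ varies slowly, and parts (b) when it varies quickly while $\theta_k^\pm$ does not. We now show that these two cases cover almost all layers.

\begin{proof}[Proof of Theorem \ref{th:size}]
Fix a sign. Split the indices $k_0\leq k<K_n$ into \emph{epochs}, the maximal intervals $[p,p']$ on which $\lfloor\log\theta_k^\pm/\log(1+\vep)\rfloor$ is constant. Within an epoch, $\theta^\pm_k$ varies by a factor of at most $1+\vep$. The sum of $\theta_p^\pm$ over all epochs is bounded by a geometric series, uniformly in $n$.

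Cut each epoch into blocks of $J$ consecutive indices, leaving fewer than $J$ over. Call a block $[j,k]$ \emph{flat} if $\ell_k\leq(1+\vep)\ell_j$, and \emph{inner} if $2J\ell_p\leq\ell_j$ and $2J\ell_k\leq\ell_{p'}$. Since $\ell$ grows by a factor $1+\vep$ across every block that is not flat, an epoch has at most $2+2\log(2J)/\log(1+\vep)$ blocks that are neither flat nor inner. The indices outside flat and inner blocks therefore contribute $O(1)$ to $\sum_{k\leq K_n}\theta_k^\pm$.

Take first the plus sign. For a flat or inner block,
$$
q(s_k,s_{j-1})\geq(1-C\vep)(\theta_j^++\cdots+\theta_k^+),
$$
with an absolute constant $C$. For a flat block this follows from Lemma \ref{le:slow}(a). For an inner block, use Lemma \ref{le:slow}(b) with $w=(1-\vep)\theta_{p'}^+$, noting that $G(w)\leq m_{p'}^{-\vep}\leq m_k^{-2}$ by \eqref{eq:theta}. Summing by means of Lemma \ref{le:comp}(c), we get
$$
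q(L_n^{-1/2},1/2)\geq(1-C\vep)\Theta_n(1+\vep)-O(1).
$$

Now take the minus sign and $s=L_n^{-1/2}$, so that $\varphi_s(0)\geq s_{K_n}$. A flat or inner block is crossed in time at most $(1+C\vep)(\theta_j^-+\cdots+\theta_k^-)$. For a flat block this follows from Lemma \ref{le:fast}(a). For an inner block, use Lemma \ref{le:fast}(b) with $w=(1+\vep)\theta_p^-$, noting that $G(w)\geq m_p^{-2}\geq m_j^{-1/J}$ by \eqref{eq:theta}. Any other layer $k\geq k_0$ is crossed in time $4\theta_k^-$, by Lemma \ref{le:fast}(a) with $j=k$. Finally, fix $w$ with $G(w)^{k_0}\geq1/2$. By Lemma \ref{le:comp}(a) and concavity, $\varphi_s$ passes from $s_{k_0-1}$ to $1/4$ within time $k_0w$. Hence
$$
q(L_n^{-1/2},1/4)\leq(1+C\vep)\Theta_n(1/(1+\vep))+O(1).
$$
The bounds on $c_n$ follow from Lemma \ref{le:tight}, since $\vep$ is arbitrary and $\Theta_n(b)$ is non-increasing in $b$.

For the last statement, by Theorem \ref{th:main}(a) it suffices to show that (R) implies
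\begin{equation}\label{eq:R}
\lim_{b\downarrow1}\liminf_{m\to\infty}\theta(bm)/\theta(m)=1.
\end{equation}
If $a>0$, this holds because $\theta(m)\to a$ by \eqref{eq:theta}. If $a=0$, then, for some $x'>0$,
$$
\E[\e^{-2\lambda W}]=\int_0^\infty\lambda\e^{-\lambda x}G(x/2)\,dx\leq\frac{\E[\e^{-\lambda W}]}{1+\delta}+\e^{-\lambda x'},
$$
and the last term is $o(\E[\e^{-\lambda W}])$. So $\Lambda(2\lambda)-\Lambda(\lambda)\geq c>0$ for large $\lambda$. By concavity, $\Lambda((1+y)\lambda)\geq\Lambda(\lambda)+cy$ for $y\in(0,1)$. Thus $\lambda(\e^{cy}m)\leq(1+y)\lambda(m)$ for large $m$, which gives \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:slow}]
For (a), let $\lambda=\lambda(m_k^+)$, $R=(1+1/\vep)m_ks_k$ and $u(t)=1\wedge(s_k+R\e^{\lambda t})$. Since $h(y)\leq m_ky$ for $y\geq s_k$, we have for $t\geq0$ that
$$
h(\E[u(t-W)])\leq m_ks_k+\frac{R\e^{\lambda t}}{1+\vep}\leq R\e^{\lambda t}.
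$$
Lemma \ref{le:comp}(b) gives $\varphi_{s_k}(t)\leq u(t)\leq s_km_k^2\e^{\lambda t}$ for $t\geq0$. The claim follows, because $s_{j-1}/s_k\geq m_j^i$ and $\lambda\leq(1+\vep)\ell_k/\theta_k^+$.

For (b), put $y_r=2^rs_{k-r}$ for $0\leq r<i$. Then $y_{i-1}<s_{j-1}$, since $m_j>2^J$. Let $u$ equal $y_0$ on $(-\infty,0)$, $y_r$ on $[(r-1)w,rw)$ for $1\leq r<i$, and 1 on $[(i-1)w,\infty)$. For $t\in[(r-1)w,rw)$,
$$
\E[u(t-W)]\leq y_{r-1}+G(w)y_r\leq2y_{r-1}=2^rs_{k-r+1},
$$
and $h(2^rs_{k-r+1})\leq y_r$ by concavity. Hence $\varphi_{s_k}\leq u$, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:fast}]
For (a), let $\lambda=\lambda(m_j^-)$ and $\theta=\theta_j^-$. Then
$$
\E[\e^{-\lambda W};W\leq2\theta]\geq(m_j^-)^{-1}-(m_j^-)^{-2}>1/m_j,
$$
so $\E[\e^{-\lambda W};\delta\leq W\leq2\theta]\geq1/m_j$ for some $\delta>0$. Put $v(x)=s_{j-1}\wedge(s_k\e^{\lambda(x-2\theta)})$. We claim that $\varphi_s(t+x)\geq v(x)$ for all $x\geq0$. This is clear for $x\leq2\theta$. If $x>2\theta$ and the claim holds on $[0,x-\delta]$, then
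$$
\varphi_s(t+x)\geq h\big(\E[v(x-W);\delta\leq W\leq2\theta]\big)\geq h(v(x)/m_j)\geq v(x).
$$
Here we used that $v(x-W)\geq\e^{-\lambda W}v(x)$, and that $h(y)\geq m_jy$ for $y\leq s_j$. The claim follows by induction. It implies (a), because $s_{j-1}/s_k\leq m_k^i$ and $1/\lambda\leq(1+\vep)\theta/\ell_j$.

For (b), Lemma \ref{le:comp}(a) and concavity give $\varphi_s(t+iw)\geq G(w)^is_{j-1}\geq s_j$. Now apply (a) with $k=j$.
\end{proof}

\section{Proof of Theorem \ref{th:entropy}}\label{sec:entropy}

Let $\sigma(x)=\exp(-\beta^x)$, so that $\PP(W<w_k)\leq\sigma(k)\leq G(w_k)$. Define
$$
e_k=\min_{0\leq j\leq k}\big(w_{k-j}-w_k+\beta^{-j}w_k\big),
$$
and note that $0\leq e_k\leq w_k$. This quantity expresses a trade-off. At level $k$, the infection may restrict itself to edges with passage time at most $w_{k-j}$. It then pays $w_{k-j}-w_k$ more than the nominal cost $w_k$, and it loses a fraction of order $\beta^{-j}$ of a layer.

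\begin{prop}[The second order term]\label{prop:second}
There are $c,C>0$ and a sequence $(R_i)$, which tends to 0 if $a=0$, such that for every sufficiently large $i$ and all $n\geq n_0(i)$,
$$
\sum_{k=i}^{k_n}(w_k+ce_k)-R_i\leq q(L_n^{-1/2},\sigma(i))\leq\sum_{k=i}^{k_n}(w_k+Ce_k)+R_i.
$$
\end{prop}

\begin{lemma}[From the trade-off to entropy]\label{le:entropy}
Condition \eqref{eq:entropy} holds if and only if $\sum_ke_k<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:entropy}]
By Proposition \ref{prop:second} and Lemmas \ref{le:tight} and \ref{le:entropy}, the sequence $c_n-Q_n$ is bounded if \eqref{eq:entropy} holds, and tends to infinity otherwise. In view of Theorem \ref{th:main}, it remains to show that it converges when \eqref{eq:entropy} holds and $a=0$.

Let $\psi$ be the limiting distribution function of $\bar T(\sqrt{L_n})$, and let $t$ be a continuity point of $\psi$. By Lemma \ref{le:alive}(b), $\PP(A(c_n+t)\geq b\sqrt{L_n})\to\psi(t)$ for every $b>0$. Hence $\varphi_s(c_n+t)\to\psi(t)$ for $s=L_n^{-1/2}$. It follows that $q(L_n^{-1/2},r)-c_n$ converges for all but countably many $r\in(0,1)$. Choose such an $r$ in $[\sigma(i+1),\sigma(i)]$. Proposition \ref{prop:second} gives
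$$
\limsup_n(c_n-Q_n)-\liminf_n(c_n-Q_n)\leq w_i+R_i+R_{i+1}+C\sum_{k\geq i}e_k,
$$
and the right side tends to 0 as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:entropy}]
Put $f_k=\sum_{j=0}^{k-1}\min\{\Delta_{k-j},\beta^{-j}w_k\}$. Then
$$
(1-1/\beta)f_k\leq e_k\leq f_k+\beta^{-k}w_k.
$$
For the first inequality, split the sum $f_k$ at the index $j$ that attains $e_k$. For the second, use the first $j$ with $\Delta_{k-j}>\beta^{-j}w_k$, or $j=k$ if there is none. Next,
$$
\sum_kf_k=\sum_{l\geq1}\sum_{j\geq0}\min\{\Delta_l,\beta^{-j}w_{l+j}\}.
$$
Replacing $w_{l+j}$ by $w_{l-1}$ changes this by at most $w_0\sum_j(j+1)\beta^{-j}<\infty$. After the replacement, the inner sum equals $\Delta_l\log(w_{l-1}/\Delta_l)/\log\beta+O(\Delta_l)$. Finally, $\sum_l\Delta_l\leq w_0$, and $\sum_l\Delta_l|\log w_{l-1}|$ is finite by comparison with $\int_0^1|\log x|\,dx$.
\end{proof}

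\begin{proof}[Proof of Proposition \ref{prop:second}]
We may take $\eta\leq1/2$ in (P). By (P) and \eqref{eq:h},
\begin{equation}\label{eq:hP}
|\log h(\e^{-y})+y/\beta|\leq Cy^\gamma\qquad\text{for }1\leq y\leq\eta\log n.
\end{equation}
Here and below, $C$ does not depend on $i$ or $n$. Put $\rho=\beta^{\gamma-1}<1$, and let $\bar k=k_n+O(1)$ be the largest integer with $\beta^{\bar k+1}\leq\eta\log n$. We will obtain $R_i=C(w_{i-r-1}+\rho^i)$ for a fixed integer $r$. Since $e_k\leq w_k$, this absorbs the bounded changes in the range of summation that occur below.

\emph{Upper bound.} Write $\varphi=\varphi_s$ with $s=L_n^{-1/2}$. By \eqref{eq:hP} and concavity, $h(y)/y$ exceeds a positive power of $n$ for $y\leq\sigma(\bar k)$. By Lemma \ref{le:comp}(a) with $w=w_i$, the function $\varphi$ therefore reaches $\sigma(\bar k)$ by time $Cw_i$.

Suppose that $\varphi(t)\geq\sigma(x)$, where $t\geq0$ and $i<x\leq\bar k$. Let $k=\lfloor x\rfloor-r$, and let $j$ attain the minimum in $e_k$. By Lemma \ref{le:comp}(a) and \eqref{eq:hP},
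$$
\varphi(t+w_{k-j})\geq h\big(\sigma(k-j)\sigma(x)\big)\geq\exp\big(-\beta^{x-1}(1+\beta^{-r-j}+C\rho^k)\big)\geq\sigma(x'),
$$
where $x'=x-1+\delta_k$ and $\delta_k=(\beta^{-r-j}+C\rho^k)/\log\beta$. We take first $r$ and then $i$ so large that $1+\beta^{-r}\leq\beta$ and $\delta_k\leq1/2$. The duration of this step is
$$
w_{k-j}=(x-x')w_k+\delta_kw_k+(w_{k-j}-w_k)\leq\int_{x'}^xw_{\lfloor z\rfloor-r}\,dz+Ce_k+C\rho^k.
$$
Iterate from $x=\bar k$ until $x'\leq i$. Each value of $k$ occurs at most twice, and summing the durations gives the upper bound.

\emph{Lower bound.} Since $L_n^{-1/2}\leq\sigma(\bar k)$, it suffices to bound $q(\sigma(\bar k),\sigma(i))$. Let $c'=\min\{1/2,1/\log\beta\}$, let $C'$ be a large constant, and take $i$ large given $C'$. Put
$$
p_k=\big(w_k+c'e_k-2C'w_0\rho^k\big)^+.
$$
Let $p(z)=\min\{p_k\colon z\leq k\leq z+3\}$ for $z\in[i,\bar k-2]$ and $p(z)=0$ for $z>\bar k-2$, and define $\Phi(z)=\int_z^{\bar k}p(y)\,dy$. Set $x(t)=\bar k$ for $t<0$, and $x(t)=\min\{z\geq i\colon\Phi(z)\leq t\}$ for $t\geq0$. We claim that Lemma \ref{le:comp}(b) applies, with $s=\sigma(\bar k)$, to
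$$
u(t)=\sigma(x(t))\quad(t<\Phi(i)),\qquad u(t)=1\quad(t\geq\Phi(i)).
$$

Fix $0\leq t<\Phi(i)$, and write $x=x(t)$ and $k=\lceil x\rceil+2$. Then $i<x\leq\bar k-2$, $\Phi(x)=t$, and $p\leq p_k$ on $[x,x+2]$. For $0\leq j\leq k$, let $g_j=1-c'\beta^{-j}+C'\rho^k\in(0,2)$. We have
$$
w_{k-j}/g_j\geq w_{k-j}(2-g_j)\geq w_k+c'e_k-C'w_0\rho^k.
$$
As $w_{k-j}>0$, this gives $g_jp_k<w_{k-j}$. Therefore $t-w_{k-j}<\Phi(x+g_j)$, and so $x(t-w_{k-j})\geq x+g_j$. Split according to the position of $W$ among $w_k,\ldots,w_0$, using $1\leq3\sigma(-1)$ for the event $\{W\geq w_0\}$. This yields
$$
\E[u(t-W)]\leq\sigma(k)+3\sum_{j=0}^k\sigma(k-j-1)\sigma(x+g_j).
$$
By the choice of $c'$,
$$
\beta^{k-j-1}+\beta^{x+g_j}\geq\beta^{x+1}\big(\beta^{-j}+1+(g_j-1)\log\beta\big)\geq\beta^{x+1}(1+C'\rho^k\log\beta),
$$
and $\beta^k$ obeys the same lower bound. Hence $\E[u(t-W)]\leq\e^{-y}$, where
$$
y=\beta^{x+1}(1+C'\rho^k\log\beta)-\log(3k+4).
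$$
Since $\beta^x\rho^k\geq\rho^3\beta^{\gamma x}$, the estimate \eqref{eq:hP} gives $h(\e^{-y})\leq\sigma(x)$ when $C'$ is large. This proves the claim.

Consequently $q(\sigma(\bar k),\sigma(i))\geq\Phi(i)$. The definition of $e_k$ gives $e_{k+1}\geq e_k/\beta-\Delta_{k+1}$: compare index $j\geq1$ in $e_{k+1}$ with index $j-1$ in $e_k$, and use $e_k\leq w_k$ for $j=0$. Thus, for integers $i<l\leq\bar k-2$ and $z\in(l-1,l)$,
$$
p(z)\geq w_{l+2}+c'\beta^{-2}e_l-\Delta_{l+1}-\Delta_{l+2}-C\rho^l.
$$
Summing over $l$ gives the lower bound, with $c=c'\beta^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{th:boundary}}\label{sec:boundary}

We apply Theorems \ref{th:main}(a) and \ref{th:size} conditionally on the degrees, so it remains to estimate $\Theta_n(b)$ for fixed $b\in[1/2,2]$. Probabilities and expectations involving $D_n$ or $B_n$ refer to the empirical distribution. The parity correction is negligible in all estimates. For Karamata's theorem and Potter's bounds, see \cite[Chapter 1]{BGT}. By Chernoff's inequality and a union bound, for $\gamma<1/(\tau-1)$,
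\begin{equation}\label{eq:emp}
\sup_{0\leq x\leq n^\gamma}\Big|\frac{\PP(D_n>x)}{\PP(D>x)}-1\Big|\to0\qquad\text{in probability}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:boundary}(a)]
Define $B$ and $h_\infty$ from $D$ in the way that $B_n$ and $h_n$ are defined from $D_n$. By Karamata's theorem, $\nu$ is slowly varying and $x\PP(B>x)=o(\nu(x))$. For $\delta\in(0,1)$ we have $(1-\delta)\E[B;B\leq\delta x]\leq xh_\infty(1/x)\leq\E[B\wedge x]$. Hence $xh_\infty(1/x)\sim\nu(x)$.

Let $\gamma<\gamma'<1/2$, $z=\lfloor n^{\gamma'}\rfloor$ and $1<x\leq n^\gamma$. The function $f(d)=d(1-(1-1/x)^{d-1})$ is non-decreasing on the non-negative integers and satisfies $f(d)\leq d$. Also $\E[f(D_n)]=\E[D_n]h_n(1/x)$. By summation by parts and \eqref{eq:emp}, $\E[f(D_n\wedge z)]/\E[f(D\wedge z)]\to1$ uniformly in $x$. By Markov's inequality, removing the truncation changes both expectations by $n^{-\gamma'+o(1)}$ at most, whp, while $\E[f(D)]\geq n^{-\gamma}$. Thus, for every $\gamma<1/2$, the ratio $h_n/h_\infty$ tends to 1 in probability, uniformly on $[n^{-\gamma},1]$.

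Put $y_k=\log(1/s_k)$ and $K'=\max\{k\colon s_k\geq n^{-\gamma}\}$. Since $h_n(n^{-\gamma'})=n^{-\gamma'+o(1)}$, whp $s_{K'+1}\geq n^{-\gamma'}$ and $y_{K'}\sim\gamma\log n$. Given $\vep>0$, there is therefore a $k_0$ such that whp
$$
1-\vep\leq m_k/\nu(\e^{y_k})\leq1+\vep\qquad\text{for }k_0\leq k\leq K'+1.
$$
As $\e^{y_{k+1}}=m_{k+1}\e^{y_k}$, Potter's bounds give $m_{k+1}\leq4m_km_{k+1}^{\vep/4}$. After increasing $k_0$, we get $\ell_{k+1}\leq(1+\vep)\ell_k$ for $k_0\leq k\leq K'$, that is,
$$
(y_{k+1}-y_k)/(1+\vep)\leq\ell_k=y_k-y_{k-1}.
$$
Now $\theta(bm_k)=(\ell_k+\log b)/\lambda(bm_k)$, the functions $\lambda$ and $\nu$ are non-decreasing, and $y_{k_0}=O_\PP(1)$. Comparing the sum with an integral, we find that, up to factors $1+O(\vep)$ and terms $O_\PP(1)$,
$$
\sum_{k\leq K'}\theta(bm_k)\quad\text{lies between}\quad\int_0^{\gamma\log n}\frac{dy}{\lambda(b(1\pm\vep)\nu(\e^y))}.
$$
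Since $\ell_k$ is non-decreasing and $\log L_n\sim\log n$, we have $K_n\leq(1/(2\gamma)+o(1))K'+1$. The summands and the integrands are non-increasing. Extending the sum to $K_n$ and the integrals to $\frac12\log n$ thus costs at most a factor $1/(2\gamma)+o(1)$ and a bounded term. Taking $\gamma$ close to $1/2$ gives the two bounds on $X_n$.

Under (R), the factors $1\pm\vep$ inside $\lambda$ are removed by \eqref{eq:R}. If $\nu(\e^y)$ is regularly varying with positive index, then, for large $y$, both numbers $(1\pm\vep)\nu(\e^y)$ lie between $\nu(\e^{(1-\vep')y})$ and $\nu(\e^{(1+\vep')y})$, where $\vep'\to0$ as $\vep\to0$. The factors are then removed by a linear change of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}(b)]
Write $\mu_n(x)=\E[D;x<D\leq\xi_n]$ and $z=n^{3/4}$. We have $\xi_n\sim n\cL(\xi_n)=n^{1+o(1)}$, and $\E[D;x<D\leq Mx]\sim\cL(x)\log M$ as $x\to\infty$ for every $M>1$. Hence, as $x,n\to\infty$ with $x\leq z$,
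\begin{equation}\label{eq:mu}
\cL(x)+\cL(\xi_n)=o(\mu_n(x)),\qquad\mu_n(2x)\sim\mu_n(x).
\end{equation}

The sum of the degrees in $(z,M\xi_n]$ has mean $n\mu_n(z)+O(\xi_n)$ and variance $O(\xi_n^2)$. A larger degree occurs with probability at most $1/M+o(1)$. By \eqref{eq:mu} and Chebyshev's inequality, $\E[D_n;D_n>x]/\mu_n(x)\to1$ in probability for $x=z$. This extends uniformly to $0\leq x\leq z$ by \eqref{eq:emp}, \eqref{eq:mu} and the identity
$$
\E[D_n;x<D_n\leq z]=x\PP(D_n>x)-z\PP(D_n>z)+\int_x^z\PP(D_n>y)\,dy.
$$
Thus $L_n=n^{1+o(1)}$, and $\PP(B_n+1>x)\sim H_n(x)$ uniformly for $x\leq z$. Moreover,
$$
\big(1-(1-1/x)^{x-1}\big)\PP(B_n+1>x)\leq h(1/x)\leq\PP(B_n+1>x)+\frac{\E[D_n^2;D_n\leq x]}{x\E[D_n]}.
$$
By \eqref{eq:emp} and \eqref{eq:mu}, the last term is $O(\cL(x)/\mu_n(0))=o(H_n(x))$. Using \eqref{eq:mu} again, we can choose $x_*$ so large that whp, for all $x\in[x_*,\sqrt n]$,
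$$
h(1/(2x))\geq H_n(x)/2,\qquad h(2/x)\leq2H_n(x),\qquad H_n(x)\geq x^{-1/4}.
$$
The last inequality follows by iterating $\mu_n(2x)\geq2^{-1/8}\mu_n(x)$ from a fixed large point, at which $H_n$ is bounded away from 0.

By induction, the $j$th iterate of $h$ at $1/x_0$ lies in $[1/(2x_j),2/x_j]$ for $j\leq J_n$, and $x_{j+1}\leq x_j^{1/4}$ for $j<J_n$. Define $K'$ by $s_{K'}\leq1/x_0<s_{K'-1}$. The iterates interlace with the numbers $s_k$. Hence $K'=J_n+O(1)$, and
$$
1/(2x_{j-1})\leq s_{K'-j}\leq2/x_j,\qquad x_j^{3/4}/4\leq m_{K'-j}\leq2x_{j-1}\qquad(1\leq j<J_n).
$$
Similarly $m_{K'}\geq n^{3/8}/4$, so that $K_n=K'+O(1)$.

By \eqref{eq:theta}, $G^{-1}(1/(2m))\leq(1+\vep)\theta(m)$ and $(1-\vep)\theta(m)\leq G^{-1}(2m^{-\vep})$ for large $m$. Since $x_{j+1}\leq x_j^{1/4}$, there is an $r=r(\vep)$ such that
$$
\frac{G^{-1}(1/x_{j-2})}{1+\vep}\leq\theta(bm_{K'-j})\leq\frac{G^{-1}(1/x_{j+r})}{1-\vep}\qquad(2\leq j<J_n-r).
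$$
Sum over $j$. Only a bounded number of terms are left out, and each is at most $\theta(2)\vee G^{-1}(1/x_*)$. Therefore $\Theta_n(b)\simeq\sum_{j<J_n}G^{-1}(1/x_j)$ for every $b\in[1/2,2]$, which completes the proof.
\end{proof}

\end{document}
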